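\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}

\title{Timing in chemical reaction networks via one potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic chemical reaction network (CRN) describes molecules that collide and react at random.
Doty proved that a CRN respecting finite density cannot serve as a timer: from a dense initial configuration of $n$ molecules, all producible species have count $\Omega(n)$ after constant time, except with probability $2^{-\Omega(n)}$.

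We prove this theorem in about a page, by bounding the expectation of one explicit potential function and applying Markov's inequality once.
The proof needs no concentration inequality, no comparison with another random process, and no induction over events of high probability.

Adding one term to the potential removes the hypothesis of finite density, which answers a question of Doty.
\end{abstract}

\section{Introduction}

\subsection{Background}

Chemical reaction networks (CRNs) are finite lists of reactions such as $X+Y\to Z$, executed according to stochastic chemical kinetics~\cite{Gillespie}.
When every reaction has two reactants and two products, they are essentially the population protocols of distributed computing~\cite{AADFP}.
Both models can simulate general computation efficiently if they start with a \emph{leader}, a species of count one~\cite{AAE,SCWB}.

One way to manage without an initial leader would be a \emph{timer}: a CRN that releases a signal after a delay that grows with the number $n$ of molecules, leaving time to hold an election.
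Doty~\cite{Doty} ruled this out for CRNs whose total count stays $O(n)$ and whose initial species all have count $\Omega(n)$.
With overwhelming probability, whatever such a CRN can produce is present in count $\Omega(n)$ after constant time.
His theorem is the first step in the time lower bounds for stable leader election~\cite{DS} and for leaderless computation of predicates and functions~\cite{BDS}.

\subsection{Aim of this paper}

We give a simpler proof of Doty's theorem, with its full conclusion: linear counts of all producible species, at one fixed time, with exponentially small probability of failure.

The proof in~\cite{Doty} sorts the species into levels, each produced from the levels below it, and treats the levels in turn.
Conditioned on success so far, each new species is compared with a reflecting random walk to show that its count rises, and then with a decay process to show that it stays high.
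Three tail bounds are developed for these comparisons.
Later versions concern population protocols, in some cases with a growing number of states.
Alistarh, Aspnes, Eisenstat, Gelashvili, and Rivest~\cite[Lemma~A.1]{AAEGR} use the method of bounded differences.
Doty and Eftekhari~\cite{DE} carry out the original plan in discrete time, and Alistarh, Rybicki, and Voitovych~\cite{ARV} treat dense random interaction graphs.
The most recent argument we know, by G\k{a}sieniec, Grodzicki, and Stachowiak~\cite[Lemma~8.1]{GGS}, cuts the schedule into blocks, preserves the old states by counting agents that a block leaves untouched, and applies bounded differences to each block.
All of these proofs advance in stages and use a tail bound at every stage, given the outcome of the previous one.

Another possible route is through the deterministic rate equations.
Vol'pert~\cite{Volpert} showed that every species with a level has positive concentration at positive times, and Kurtz~\cite{Kurtz} showed that the stochastic model converges to these equations.
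To deduce Doty's theorem one needs the first result uniformly in the initial condition, and the second with an exponential error bound.

Our proof treats all levels together and uses none of these results.
Each species gets an explicit \emph{barrier}, a function of time that its count should stay above.
The potential is the sum of $e^{\text{barrier}-\text{count}}$ over the species, capped at $e^{\delta n}$.
A calculation at a single configuration shows that its expectation grows at a rate bounded independently of $n$.
The only facts from probability that we need are the master equation of a finite Markov chain and Markov's inequality.

Several ingredients are borrowed.
The levels and the two bounds on propensities are those of~\cite{Doty}, and the levels go back to~\cite{Volpert}.
Bounding a probability of failure through a function of bounded drift is the method of Kushner~\cite{Kushner}; Steinhardt and Tedrake~\cite{ST} apply it with exponential barrier functions.
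Sums of exponentials are standard potentials in load balancing~\cite{PTW}.
For CRNs, Agazzi, Dembo, and Eckmann~\cite[Section~2]{ADE} bound counts from above with an exponential Lyapunov function.
They also bound deterministic concentrations from below by replacing consumption with linear decay, as our barriers do.
Our contribution is the particular potential, which reduces the whole theorem to one drift inequality.

Section~\ref{sec-prelim} fixes the model, and Section~\ref{sec-main} contains the theorem and its complete proof.
Section~\ref{sec-conclusion} discusses the hypothesis of finite density.
Appendix~\ref{sec-general}, which the main proof does not use, removes that hypothesis.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Reaction networks}

We use the model of~\cite{Doty}.
A \emph{CRN} $\calC=(\Lambda,R)$ has a finite set $\Lambda$ of \emph{species} and a finite set $R$ of \emph{reactions}.
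A reaction $\beta=(\vr,\vp,k)$ has reactants $\vr\in\N^\Lambda$, products $\vp\in\N^\Lambda$, and a rate constant $k>0$.
Writing $\|\cdot\|$ for the sum of the coordinates, we require $\|\vr\|\in\{1,2\}$.
The reaction \emph{produces} $S$ if $\vp(S)>\vr(S)$ and \emph{consumes} $S$ if $\vp(S)<\vr(S)$.

A \emph{configuration} $\vc\in\N^\Lambda$ lists the count of each species.
If $\vr\le\vc$, then $\beta$ is \emph{applicable} and leads to $\beta(\vc)=\vc-\vr+\vp$.
A configuration is \emph{reachable} from the initial configuration $\vi$ if some finite sequence of such steps leads to it.
The set $\Lambda^*_\vi$ of \emph{producible} species consists of those with positive count in some reachable configuration.

\subsection{Kinetics}

Throughout, the volume is $n=\|\vi\|$.
In configuration $\vc$, a reaction $\beta$ with rate constant $k$ has \emph{propensity}
\[
\rho(\vc,\beta)\;=\;k\,\vc(X),\qquad \frac kn\,\vc(X)\vc(Y),\qquad\text{or}\qquad \frac kn\binom{\vc(X)}{2},
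\]
according as its reactants are $X$, or $X+Y$ with $X\ne Y$, or $X+X$.
The configuration $\vc_t$ at time $t$ is the continuous-time Markov chain that starts at $\vi$ and applies each reaction at a rate equal to its propensity.

The \emph{drift} of a function $f(t,\vc)$ is
\[
\D f(t,\vc)=\frac{\partial f}{\partial t}(t,\vc)+\sum_{\beta\text{ applicable to }\vc}\rho(\vc,\beta)\bigl(f(t,\beta(\vc))-f(t,\vc)\bigr).
\]
Suppose that finitely many configurations are reachable and that $f$ is Lipschitz in $t\in[0,T]$, so that $\D f$ is defined for almost all $t$.
Then
\begin{equation}\label{eq-forward}
\E[f(T,\vc_T)]=f(0,\vi)+\int_0^T\E[\D f(t,\vc_t)]\,dt .
\end{equation}
To see this, differentiate the finite sum $\sum_\vc \Pr[\vc_t=\vc]\,f(t,\vc)$ by the product rule and substitute the master (Kolmogorov forward) equation.

\section{Producing every species in constant time}
\label{sec-main}

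A CRN \emph{respects finite density} if, for some constant $\hat c\ge1$, we have $\|\vc\|\le\hat c\,\|\vi\|$ whenever $\vc$ is reachable from $\vi$.
In particular, only finitely many configurations are then reachable from each $\vi$.
A configuration $\vi$ is \emph{$\alpha$-dense} if each of its nonzero counts is at least $\alpha\|\vi\|$.

\begin{thm}[Doty~\cite{Doty}]\label{thm-main}
For every CRN $\calC=(\Lambda,R)$ respecting finite density and every $\alpha>0$, there exist $\epsilon,\delta,T,n_0>0$ such that every $\alpha$-dense initial configuration $\vi$ of size $n=\|\vi\|\ge n_0$ satisfies
\[
\Pr\bigl[\,\vc_T(S)\ge\delta n\text{ for all }S\in\Lambda^*_\vi\,\bigr]\ \ge\ 1-2^{-\epsilon n}.
\]
\end{thm}

\begin{proof}
The idea is that while the potential is below its cap, no count is far below its barrier.
Each species is then produced fast enough to keep pace with its own barrier, so the potential hardly grows.
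At the cap it cannot grow at all.

\medskip\noindent\emph{Constants.}
We may assume $\alpha\le1$.
Let $m=|\Lambda|$, let $\kappa\in(0,1]$ be a lower bound on the rate constants, let $\sigma$ be their sum, and put
\[
K=7\hat c\sigma,\qquad
\delta_0=\frac{\alpha e^{-Km}}{2},\qquad
\delta_j=\frac{\kappa\,\delta_{j-1}^2}{16(1+Km)},\qquad
\delta=\delta_{m-1}.
\]
These depend only on $\calC$ and $\alpha$, and $1>\delta_0>\delta_1>\cdots$.
Let $n\ge2/\delta$.
The formulas for the propensities give two bounds.
\begin{enumerate}
\item[(a)] If $\|\vc\|\le\hat cn$, the reactions consuming $S$ have total propensity at most $\hat c\sigma\,\vc(S)=K\vc(S)/7$, since each has $S$ as a reactant.
\item[(b)] If $\delta\le x\le1$, a reaction whose reactants all have count at least $xn$ has propensity at least $\kappa x^2n/4$, since $\binom a2\ge a^2/4$ for $a\ge2$.
\end{enumerate}

\noindent\emph{The potential.}
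Give \emph{level} $0$ to the species present in $\vi$.
For $j=1,2,\ldots$, give level $j$ to each remaining species that is produced by a reaction whose reactants all have levels below $j$.
Once a level is empty, so are all later ones; hence every level assigned is less than $m$.
A reaction whose reactants have levels produces only species with levels, so every producible species has a level.

For $0\le t\le m$, define the barriers
\[
y_0(t)=\alpha n\,e^{-Kt},\qquad\qquad y_j(t)=2\delta_jn\,\max\{0,\,t-j+1\}\quad(j\ge1).
\]
For $S$ of level $j$, let $\phi_S(t,\vc)=e^{\,y_j(t)-\vc(S)}$.
Summing over the species that have levels, let
\[
\Phi=\sum_S\phi_S,\qquad\qquad \Psi=\min\{\Phi,\,e^{\delta n}\}.
\]
Every count starts at or above its barrier, so $\Psi(0,\vi)\le m$.
If $\Phi<e^{\delta n}$, then every count exceeds its barrier minus $\delta n$.
Since $y_j(t)\ge2\delta_jn$ for $j\le t\le m$, this gives
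\begin{equation}\label{eq-counts}
\Phi(t,\vc)<e^{\delta n}\quad\Longrightarrow\quad \vc(S)\ge\delta_jn\ \text{ for every $S$ of level $j\le t$.}
\end{equation}

\noindent\emph{The drift.}
We claim that for non-integer $t\in(0,m)$,
\begin{equation}\label{eq-drift}
\Phi(t,\vc)<e^{\delta n}\ \text{ and }\ \|\vc\|\le\hat cn\quad\Longrightarrow\quad\D\Phi(t,\vc)\le Km .
\end{equation}
Let $S$ have level $j$, and let $P$ be the total propensity in $\vc$ of the reactions producing $S$.
First we check that $y_j'+Ky_j\le P/2$ at time $t$.
The left side is $0$ if $j=0$ or $t<j-1$.
Otherwise \eqref{eq-counts} shows that all reactants of the reaction that gave $S$ its level have count at least $\delta_{j-1}n$, so by~(b),
\[
y_j'+Ky_j\ \le\ 2\delta_jn(1+Km)\ =\ \kappa\delta_{j-1}^2n/8\ \le\ P/2 .
\]
A reaction consuming $S$ removes at most two copies, so it multiplies $\phi_S$ by at most $e^2<8$.
A reaction producing $S$ multiplies $\phi_S$ by at most $1/e<1/2$, and the other reactions leave it unchanged.
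Using~(a) and writing $z=\vc(S)-y_j(t)$, we get
\[
\D\phi_S\ \le\ \bigl(y_j'+K\vc(S)-P/2\bigr)\,\phi_S\ \le\ K\bigl(\vc(S)-y_j\bigr)\,\phi_S\ =\ Kze^{-z}\ \le\ K,
\]
because $z\le e^z$ for every real $z$.
Summing over $S$ proves \eqref{eq-drift}.

\medskip\noindent\emph{The cap.}
The function $\Psi$ is Lipschitz in $t$.
Take a reachable $\vc$ and a non-integer $t\in(0,m)$ at which $\D\Psi(t,\vc)$ is defined.
If $\Phi(t,\vc)<e^{\delta n}$, then $\Psi(\cdot,\vc)=\Phi(\cdot,\vc)$ near $t$, while $\Psi\le\Phi$ everywhere; hence $\D\Psi\le\D\Phi\le Km$ at $(t,\vc)$.
Otherwise $\Psi$ attains its global maximum at $(t,\vc)$, so $\D\Psi\le0$ there.
Thus \eqref{eq-forward} gives $\E[\Psi(m,\vc_m)]\le m+Km^2$, and by Markov's inequality
\[
\Pr\bigl[\Phi(m,\vc_m)\ge e^{\delta n}\bigr]\ \le\ (m+Km^2)\,e^{-\delta n}.
\]
This is at most $2^{-\delta n}$ once $n$ exceeds a threshold depending only on $\calC$ and $\alpha$.
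Outside this event, \eqref{eq-counts} shows that every producible species has count at least $\delta n$ at time $m$.
Take $T=m$ and $\epsilon=\delta$.
\end{proof}

Any prescribed $T>0$ can be used in place of $m$, with $\epsilon,\delta,n_0$ then depending on $T$ as well.
Multiplying all rate constants by $T/m$ only changes the unit of time, so it suffices to apply the proof to the rescaled CRN.

With $\gamma=\kappa/(16(1+Km))$, the recurrence reads $\gamma\delta_j=(\gamma\delta_{j-1})^2$.
Hence $\epsilon=\delta\ge(\gamma\delta_0)^{2^{|\Lambda|-1}}$, a doubly exponential dependence on the number of species, as in~\cite{Doty}.

The proof also covers reactions with up to $d$ reactants, with propensity $kn^{1-\|\vr\|}\prod_S\binom{\vc(S)}{\vr(S)}$.
For $n\ge d/\delta$, the bounds in (a) and (b) become $\hat c^{\,d-1}\sigma\,\vc(S)$ and $\kappa(x/d)^dn$.
One then takes $K=e^d\hat c^{\,d-1}\sigma$ and $\delta_j=\kappa(\delta_{j-1}/d)^d/(4(1+Km))$.

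\section{Conclusion}
\label{sec-conclusion}

Finite density entered the proof in two places: it gave the bound~(a), and it made the state space finite.
Doty~\cite{Doty} observed that it is needed only during an initial interval of constant length.
He asked whether an explosive reaction such as $2X\to3X$ could yield a counterexample to Theorem~\ref{thm-main}, and more generally which CRNs satisfy its conclusion.

In volume $n=\|\vi\|$ and from dense initial configurations, all of them do.
Appendix~\ref{sec-general} shows this by placing one more barrier, this time above the total count.
The price is that $T$ can no longer be arbitrarily large.
Some such restriction is unavoidable, since $2X\to3X$ with rate constant $1$, started from $n\ge2$ copies of $X$, explodes in expected time $\sum_{a\ge n}n/\binom a2=2n/(n-1)\le4$.

Our barriers depend only on a few crude parameters of the CRN.
We leave open how closely barriers fitted to a particular network can approach its best exponent $\epsilon$.

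\appendix
\section*{Technical appendix}

\section{CRNs that violate finite density}
\label{sec-general}

\begin{thm}
For every CRN $\calC=(\Lambda,R)$ and every $\alpha>0$, there exist $\epsilon,\delta,T,n_0>0$ with the following property.
From every $\alpha$-dense $\vi$ with $n=\|\vi\|\ge n_0$, in volume $n$, with probability at least $1-2^{-\epsilon n}$ the total count stays below $3n$ throughout $[0,T]$ and $\vc_T(S)\ge\delta n$ for all $S\in\Lambda^*_\vi$.
\end{thm}

\begin{proof}
Let $b$ bound the number of products of a reaction, and let $m$ and $\sigma$ be as in Section~\ref{sec-main}.
After a change of the unit of time depending only on $\calC$, we may assume $9e^b\sigma\le1/m$.
\emph{Freeze} the chain by setting all propensities to $0$ in configurations with $\|\vc\|\ge3n$.
The frozen chain has finitely many states, so \eqref{eq-forward} applies to it.
Define the constants and $\Phi$ as in Section~\ref{sec-main} with $\hat c=3$, let $n\ge2/\delta$, and put
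\[
\theta(t,\vc)=e^{\,\|\vc\|-n-nt/m},\qquad\qquad\Phi^+=\Phi+\theta .
\]

Suppose $0\le t\le m$ and $\Phi^+(t,\vc)<e^{\delta n}$.
Then $\Phi(t,\vc)<e^{\delta n}$ and $\|\vc\|<2n+\delta n<3n$, so $\vc$ is not frozen.
The total propensity in $\vc$ is at most $9\sigma n$, and each reaction multiplies $\theta$ by at most $e^b$, so
\[
\D\theta\ \le\ \bigl(9e^b\sigma n-n/m\bigr)\,\theta\ \le\ 0 .
\]
Together with \eqref{eq-drift}, this gives $\D\Phi^+(t,\vc)\le Km$ if $t$ is not an integer.

Since $\Phi^+(0,\vi)\le m+1$, the last step of the proof of Theorem~\ref{thm-main}, applied to $\min\{\Phi^+,e^{\delta n}\}$, gives
\[
\Pr\bigl[\Phi^+(m,\vc_m)\ge e^{\delta n}\bigr]\ \le\ (1+m+Km^2)\,e^{-\delta n}\ \le\ 2^{-\delta n}
\]
for large $n$.
Outside this event the chain is not frozen at time $m$.
Freezing is permanent, so the total count stayed below $3n$ and the frozen chain agrees with the original one on $[0,m]$.
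By \eqref{eq-counts}, every producible species has count at least $\delta n$ at time $m$.
Take $\epsilon=\delta$, and let $T$ be the time $m$ expressed in the original unit.
\end{proof}

\end{document}
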